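\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\rule{2mm}{2mm}\medskip}

\begin{document}
\title[Sturm-Liouville operators with arbitrary sign changes]{On J\"orgens' conjecture for $J$-self-adjoint Sturm-Liouville operators with arbitrary sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the regular problem
$$
-(py')'+qy=(\lambda r+\mu w)y
$$
with separated boundary conditions and spectral parameter $\lambda$. The functions $1/p,q,r,w$ are real and integrable, $w>0$, and both $p$ and $r$ may change sign on arbitrary measurable sets. For particular values of $\mu$ the resolvent set can be empty. We prove that for all real $\mu$ outside a set of Hausdorff dimension zero the spectrum is discrete and the eigenvalues in the right and left half planes obey the asymptotic formula conjectured by J\"orgens. For $w=|r|$ the root functions are complete. Moreover, for almost every $\mu$ the positive eigenvalues alone obey this formula, provided that $r$ does not change sign on any interval where $pr\ge0$. Examples show that neither this proviso nor the exceptional set can be omitted.
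\end{abstract}
\maketitle

\section{Introduction}
Let $p,q,r$ be real functions on a bounded interval $(a,b)$ with $1/p,q,r\in L_1(a,b)$. If $r\ne0$ a.e., then $\mathfrak H=L_2((a,b),|r|\,dx)$ is a Krein space with the fundamental symmetry $J=\sgn r$. The expression
$$
Ay=\frac1r\bigl(-(py')'+qy\bigr)
$$
and the boundary conditions
\begin{equation}\label{bc}
y(a)\cos\alpha=(py')(a)\sin\alpha,\qquad y(b)\cos\beta=(py')(b)\sin\beta
\end{equation}
with real $\alpha,\beta$ define a $J$-self-adjoint operator $A$ in $\mathfrak H$.

For $p>0$ this operator is well understood. It is definitizable and has only finitely many non-real eigenvalues \cite{CL,M1}. The numbers $N_\pm(\Lambda)$ of its eigenvalues with $|\lambda|\le\Lambda$ and $\pm\re\lambda>0$ satisfy
\begin{equation}\label{jor}
N_\pm(\Lambda)=\frac{\sqrt\Lambda}{\pi}\int_a^b\sqrt{(r/p)_\pm}\,dx+o(\sqrt\Lambda),\qquad\Lambda\to\infty,
\end{equation}
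where $f_\pm=\max(\pm f,0)$. Formula (\ref{jor}) is known as J\"orgens' conjecture, see \cite{Jo} and \cite[Section 6]{M1}. Atkinson and Mingarelli \cite{AM} proved it for $p>0$ and also considered leading coefficients with finitely many sign changes.

When $p$ and $r$ both change sign, all of this can break down. For
$$
p=r=\sgn x,\qquad q=0,\qquad y(-1)=y(1)=0,
$$
every complex number is an eigenvalue. Degenerate problems of this kind were studied in \cite{M2}. Kuzhel and Trunk \cite{KT} explained the example by a second fundamental symmetry, the reflection, which anticommutes with $J$. They showed that, for a simple symmetric operator which commutes with $J$ and whose two parts have deficiency indices $\langle1,1\rangle$, such a symmetry is the only cause of $J$-self-adjoint extensions with empty resolvent set.

If the signs of $p$ and $r$ are distributed on arbitrary measurable sets, there is no reduction to finite deficiency indices and no WKB expansion. To our knowledge, the only general lower bound for the number of eigenvalues comes from the asymptotics of the Pr\"ufer angle, cf.\ \cite{AM,BV2}. It has the integral in (\ref{jor}) replaced by
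\begin{equation}\label{signed}
\Bigl|\int_a^b(\sgn p)\sqrt{(r/p)_\pm}\,dx\Bigr|,
\end{equation}
which may well be zero.

A symmetry that anticommutes with $J$ is destroyed when $A$ is replaced by $A-\mu J$. In the present paper we show that this one real parameter suffices to restore the classical asymptotics for \emph{all} coefficients. More generally, we fix any integrable $w>0$ and consider
\begin{equation}\label{eq}
-(py')'+qy=(\lambda r+\mu w)y,\qquad\mu\in\mathbb R,
\end{equation}
where $r$ is also allowed to vanish on a part of the interval. The choice $w=|r|$ gives $A-\mu J$, and $w=1$ adds a constant to the potential. We prove the following.
\begin{itemize}
\item For all $\mu$ outside a set of Hausdorff dimension zero, and for all boundary conditions (\ref{bc}), the spectrum is discrete and (\ref{jor}) holds (Theorem \ref{main} and Corollary \ref{allbc}).
\item Suppose that $r$ does not change sign on any interval on which $pr\ge0$ a.e. Then, for given boundary conditions and almost every $\mu$, the formula for $N_+$ remains true when only real eigenvalues are counted. The case of $N_-$ is symmetric (Theorem \ref{real}).
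\item For given boundary conditions, the root vectors of $A-\mu J$ are complete in $\mathfrak H$ for all $\mu$ outside a set of Hausdorff dimension zero (Theorem \ref{complete}).
\end{itemize}
The set of $\mu$ for which (\ref{jor}) fails can be dense. Without the proviso in the second statement, a positive proportion of the eigenvalues can be non-real for almost every $\mu$. We do not describe the exceptional set in terms of the coefficients. For one prescribed value of $\mu$ we obtain only a sufficient condition (Definition \ref{regdef}).

The use of a second parameter goes back to Haupt and Richardson \cite{Ri}, see \cite{BV1,M1}. Hager \cite{Ha}, Bordeaux Montrieux \cite{BM}, and Bordeaux Montrieux and Sj\"ostrand \cite{BMS} showed that random perturbations produce Weyl asymptotics for non-self-adjoint operators. Their operators are elliptic with smooth coefficients, and their perturbations involve an unbounded number of random parameters. Our single parameter gives information for real $\lambda$ only, through an estimate in the spirit of Wegner \cite{We}. The main task is to pass from there to the complex plane. We do this with limit sets of subharmonic functions in the sense of Azarin \cite{Az}, applied to all subintervals at once. The Pl\"ucker relation then allows us to glue the bounds (\ref{signed}) for short intervals, where they are nearly exact.

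Section 2 collects estimates of solutions and facts about subharmonic functions. In Section 3 we define the exceptional set and determine the growth of the characteristic determinants on the real axis. The main results are proved in Section 4, and Section 5 is devoted to examples.

The letters $C,c$ stand for positive constants which may change from line to line. Proofs end with the symbol \rule{2mm}{2mm}.

\section{Preliminaries}
From now on $p,q,r,w$ are real, $1/p,q,r,w\in L_1(a,b)$, $w>0$ a.e., and $r\ne0$ on a set of positive measure.

\subsection{Elements of the Sturm-Liouville theory.}
We refer to \cite{Z} for the basic facts. For a solution $y$ of (\ref{eq}) with complex $\lambda,\mu$ we write $Y=(y,py')$. Put $\alpha_a=\alpha$, $\alpha_b=\beta$, and $\alpha_s=0$ for $a<s<b$. Let $y_s$ be the solution on $[a,b]$ with $Y_s(s)=(\sin\alpha_s,\cos\alpha_s)$. The Wronskian
$$
\Delta_{st}(\lambda,\mu)=y_s\,py_t'-py_s'\,y_t,\qquad s<t,
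$$
is entire in $(\lambda,\mu)$. The eigenvalues of (\ref{eq}), (\ref{bc}) are the zeros of $\Delta_{ab}(\cdot,\mu)$, and unless stated otherwise we count them with their order as zeros. For $I=[s,t]$ we also write $\Delta_I$, and likewise for other objects attached to a pair $s<t$. For $s<s'<t'<t$ the Pl\"ucker relation reads
\begin{equation}\label{pl}
\Delta_{st'}\Delta_{s't}=\Delta_{st}\Delta_{s't'}+\Delta_{ss'}\Delta_{t't}.
\end{equation}
If $\Delta_{st}(\lambda,\mu)=0$, then Green's identity gives
\begin{equation}\label{green}
\im\lambda\int_s^tr|y_s|^2dx+\im\mu\int_s^tw|y_s|^2dx=0 .
\end{equation}

For real $\lambda,\mu$ write $Y_s=|Y_s|(\sin\theta_s,\cos\theta_s)$, where the Pr\"ufer angle $\theta_s$ is continuous and $\theta_s(s)=\alpha_s$. Put $\Theta_{st}=\theta_s-\theta_t$. Then
\begin{gather}
\Delta_{st}=|Y_s(x)|\,|Y_t(x)|\sin\Theta_{st}(x),\qquad a\le x\le b,\label{sin}\\
\frac{\partial\Theta_{st}(x)}{\partial\mu}=\frac{\int_s^xwy_s^2}{|Y_s(x)|^2}+\frac{\int_x^twy_t^2}{|Y_t(x)|^2}>0,\qquad s\le x\le t.\label{mono}
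\end{gather}

\subsection{Estimates of solutions.}
Put $g_\pm=(\sgn p)\sqrt{(r/p)_\pm}$ and
$$
L_\pm(I)=\int_I|g_\pm|,\qquad K_\pm(I)=\Bigl|\int_Ig_\pm\Bigr|,
$$
$$
W_I(z)=L_+(I)|\im z|+L_-(I)|\re z| .
$$
The second part of the next lemma is the asymptotics of the Pr\"ufer angle mentioned in the Introduction. We include a proof.

\begin{lemma}\label{est}
For $\varepsilon,m>0$ there is $C$ such that the following holds for $|\mu|\le m$ and $a\le s<t\le b$.
\begin{enumerate}
\item[(i)] If $\lambda=z^2$, $z\in\mathbb C$, then every nontrivial solution satisfies
$$
\bigl|\log|Y(t)|-\log|Y(s)|\bigr|\le W_{st}(z)+\varepsilon|z|+C.
$$
In particular, $\log|\Delta_{st}(z^2,\mu)|\le W_{st}(z)+\varepsilon|z|+C$.
\item[(ii)] If $\mu$ is real and $\lambda=\pm z^2$, $z\ge0$, then
$\bigl|\Theta_{st}(t)-z\int_s^tg_\pm\bigr|\le\varepsilon z+C$.
\end{enumerate}
\end{lemma}
\emph{Proof.}
We may assume $|z|\ge1$. There is a positive $f\in C^1[a,b]$ such that $f/|p|$ and $|r|/f$ are arbitrarily close to $\sqrt{|r/p|}$ in $L_1$. Indeed, truncate $\sqrt{|pr|}$ to the range $[1/k,k]$ with $k$ large, approximate the result a.e.\ by smooth functions with the same bounds, and use dominated convergence twice. The column $U=(zfy,py')^T$ then satisfies
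$$
U'=\left[zg_+\begin{pmatrix}0&1\\-1&0\end{pmatrix}+zg_-\begin{pmatrix}0&1\\1&0\end{pmatrix}+E\right]U,\qquad\int_a^b\|E\|\le\varepsilon|z|+C .
$$
The Hermitian parts of the first two terms have the norms $|g_+\im z|$ and $|g_-\re z|$. Since $\log|U|-\log|Y|=O(1+\log|z|)$, this proves (i) after a change of $\varepsilon$.

In (ii) it suffices to take $\lambda=z^2$, because $r$ can be replaced by $-r$. At the cost of another term $\varepsilon z$ we replace $g_\pm$ by step functions which still satisfy $g_+g_-=0$. Write $U=|U|(\sin\vartheta,\cos\vartheta)^T$ with $|\vartheta-\theta_s|<\pi/2$. Then
$$
\vartheta'=zg_++zg_-\cos2\vartheta+e,\qquad|e|\le\|E\|.
$$
Consider a step on which $g_-\ne0$, so that $g_+=0$. In each period of length $\pi$ there is a range of length $\pi/2$ where $g_-\cos2\vartheta\le0$, and crossing it upwards requires $\int|e|\ge\pi/2$. The same holds for downward crossings of the complementary range. So $\vartheta$ changes by at most $2\pi+2\int|e|$ on this step. On every other step it changes by $z\int g_++\int e$. Summation over the steps gives (ii). \eop

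\begin{lemma}\label{lower}
For $\varepsilon,m>0$ and $s<t$ there is $c>0$ such that every solution with $\lambda=z^2\in\mathbb C$, $|\mu|\le m$ satisfies
$$
\int_s^tw|y|^2dx\ge c\,e^{-\varepsilon|z|}\max_{[s,t]}|Y|^2 .
$$
\end{lemma}
\emph{Proof.}
For bounded $z$ this follows by compactness, since a nontrivial solution does not vanish on an interval. Let $x_0\in(s,t)$ be a Lebesgue point of $1/p,q,r,w$ at which $1/p$ and $w$ are nonzero. Put $h=|z|^{-3}$ and let $Y(x_0)=(\xi,\eta)$ be a unit vector. On $[x_0,x_0+h]$ Gronwall's inequality gives $Y=Y(x_0)+o(1)$ as $z\to\infty$. Hence
$$
y(x)=\xi+\eta\,(x-x_0)/p(x_0)+o(h)
$$
uniformly, and
$\int_{x_0}^{x_0+h}w|y|^2\ge ch(|\xi|+h|\eta|)^2\ge c|z|^{-9}$ for large $|z|$.
Now choose finitely many such points $x_0$ which divide $[s,t]$ into parts with $L_++L_-<\varepsilon/4$, and apply Lemma \ref{est}(i) on these parts. \eop

\subsection{Elements of the theory of subharmonic functions.}\label{sh}
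We use two standard facts, see \cite[Theorems 3.2.12 and 3.2.13]{Ho}.

First, a sequence of subharmonic functions on $\mathbb C$ which is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly has a subsequence that converges in $L_{1,\rm loc}$ to a subharmonic function.

Second, let $u_k\to u$ in $L_{1,\rm loc}$, all functions being subharmonic. Then the Riesz measures converge vaguely, $\limsup_k\sup_Su_k\le\sup_Su$ for every compact set $S$, and the integrals of $u_k$ over any line segment converge to that of $u$. The last two properties imply that $u_k\to u$ in $L_1$ on every line segment.

Let $Q$ be the open first quadrant. For a superharmonic function $D\ge0$ on $Q$ put
$$
\delta(D)=\liminf_{Q\ni z\to1}\frac{D(z)}{\im z}\in[0,\infty].
$$
The next lemma belongs to the classical theory of minimal thinness, cf.\ \cite[Chapter 9]{AG}.

\begin{lemma}\label{flux}
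We have $\delta(D_1+D_2)=\delta(D_1)+\delta(D_2)$, and $\delta(D)=0$ only if $D=0$.
\end{lemma}
\emph{Proof.}
The variable $\zeta=(z^2-1)/2$ ranges over the upper half plane, and $\im\zeta\sim\im z$ as $z\to1$. By the Riesz-Herglotz representation, $D=\int k(\zeta,\xi)\,d\nu(\xi)$ with a positive measure $\nu$ that depends additively on $D$. Here $k$ equals
$$
\log\Bigl|\frac{\zeta-\bar\xi}{\zeta-\xi}\Bigr|\quad(\im\xi>0),\qquad\frac{\im\zeta}{|\zeta-\xi|^2}\quad(\xi\in\mathbb R),\qquad\im\zeta\quad(\xi=\infty).
$$
The means $\frac2{\pi\rho}\int_0^\pi k(\rho e^{i\phi},\xi)\sin\phi\,d\phi$ equal $2\im\xi/\max(|\xi|,\rho)^2$, $1/\max(|\xi|,\rho)^2$ and $1$, respectively. As $\rho\downarrow0$ they increase to $k_0(\xi)=\lim_{\zeta\to0}k(\zeta,\xi)/\im\zeta\in(0,\infty]$. Thus the corresponding means of $D$ tend to $\int k_0\,d\nu$, which gives $\delta(D)\le\int k_0\,d\nu$. Fatou's lemma gives the opposite inequality, and both assertions follow. \eop

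\subsection{Wells and chains of intervals.}\label{chains}
Let $\mathcal T$ consist of $a$, $b$ and the rational points between them. An interval $[s,t]$, $s<t$, is \emph{admissible} if $s,t\in\mathcal T$. A \emph{well} is a maximal closed subinterval of $[a,b]$ of positive length on which $pr\ge0$ a.e. Different wells are disjoint.

\begin{lemma}\label{part}
For every $\varepsilon_0>0$ there is a partition $a=x_0<\dots<x_N=b$ such that no $x_j$ is interior to a well and the sum of $L_+-K_+$ over the cells which are not wells is less than $\varepsilon_0$.
\end{lemma}
\emph{Proof.}
Since $L_+$ is the total variation of $g_+\,dx$, the sum of $L_+-K_+$ over all cells is less than $\varepsilon_0$ for some partition. Refinement does not increase this sum. For each well which has a partition point in its interior, add its endpoints and then delete the points in its interior. \eop

Fix such a partition and $\eta>0$. For $0<j<N$, every neighborhood of $x_j$ contains a Lebesgue point of $|g_+|$ and $|g_-|$ at which $pr<0$. Hence there are disjoint admissible intervals $O_j=[s_j,t_j]\subset(a,b)$, contained in arbitrarily small neighborhoods of $x_j$, with
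\begin{equation}\label{overlap}
L_+(O_j)<\eta L_-(O_j).
\end{equation}
Put $s_0=a$, $t_N=b$ and $I_j=[s_{j-1},t_j]$, so that $I_j\cap I_{j+1}=O_j$. We call $I_1,\dots,I_N$ a \emph{chain} for the partition.

\section{A condition under which there is no cancellation on the real axis}
For real $\lambda,\mu$ let $d_I(\lambda,\mu)$ be the smaller of $1$ and the distance from $\mu$ to the real zeros of $\Delta_I(\lambda,\cdot)$. This function is lower semicontinuous.

\begin{definition}\label{regdef}
A real number $\mu$ is called regular if for every admissible $I$ there is $\sigma>0$ such that
\begin{equation}\label{reg}
\int_{\mathbb R}d_I(\lambda,\mu)^{-\sigma}\,\frac{d\lambda}{1+\lambda^2}<\infty .
\end{equation}
\end{definition}

If $\mu$ is regular, then $\Delta_I(\cdot,\mu)\not\equiv0$ and
\begin{equation}\label{poly}
d_I(\lambda,\mu)\ge|\lambda|^{-2/\sigma}\quad\mbox{for real $\lambda$ outside a set of finite measure.}
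\end{equation}

\begin{proposition}\label{dim}
The set $\mathcal E$ of real numbers which are not regular has Hausdorff dimension zero.
\end{proposition}
\emph{Proof.}
There are countably many admissible intervals. So it suffices to show that, for fixed $I$ and $\sigma$, the Borel set on which (\ref{reg}) fails has dimension at most $2\sigma$. Otherwise Frostman's lemma \cite[Theorem 8.8]{Ma} provides a finite measure $\nu\ne0$ with compact support in this set such that $\nu([x-h,x+h])\le h^{2\sigma}$ for all $x$ and $h>0$. Then $\int|\mu-x|^{-\sigma}d\nu(\mu)$ is bounded in $x$. By (\ref{sin}), (\ref{mono}) and Lemma \ref{est}(ii), the function $\Delta_I(\lambda,\cdot)$ has $O(1+|\lambda|^{1/2})$ zeros in any fixed bounded interval. Therefore
$$
\int d_I(\lambda,\mu)^{-\sigma}d\nu(\mu)\le C(1+|\lambda|^{1/2}).
$$
By Fubini's theorem (\ref{reg}) holds for $\nu$-almost every $\mu$, a contradiction. \eop

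\begin{lemma}\label{mult}
Fix $\mu\in\mathbb R$, $\varepsilon>0$, $s<t$ and $x\in[s,t]$. Then, for all real $\lambda$,
\begin{equation}\label{angle}
|\sin\Theta_{st}(x)|\ge c\,d_{st}\,e^{-\varepsilon\sqrt{|\lambda|}} .
\end{equation}
If $s<x<t$ and $d_{st}d_{sx}d_{xt}>0$, then
\begin{equation}\label{add}
\Bigl|\log\Bigl|\frac{\Delta_{st}}{\Delta_{sx}\Delta_{xt}}\Bigr|\Bigr|\le\varepsilon\sqrt{|\lambda|}+\log\frac{C}{d_{st}d_{sx}d_{xt}} .
\end{equation}
\end{lemma}
\emph{Proof.}
By (\ref{mono}) and Lemma \ref{lower}, the derivative of $\Theta_{st}(x)$ in the second parameter is at least $ce^{-\varepsilon\sqrt{|\lambda|}}$ on $[\mu-1,\mu+1]$. On $(\mu-d_{st},\mu+d_{st})$ this angle avoids $\pi\mathbb Z$. This proves (\ref{angle}). Since $|Y_x(x)|=1$, formula (\ref{sin}) shows that the quotient in (\ref{add}) equals $\sin\Theta_{st}(x)/(\sin\Theta_{sx}(x)\sin\Theta_{xt}(x))$. It remains to apply (\ref{angle}) three times. \eop

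Fix a regular $\mu$ and consider the subharmonic functions
$$
u_I^R(z)=\frac1R\log|\Delta_I(R^2z^2,\mu)|,\qquad R\to\infty .
$$
They are locally uniformly bounded above by Lemma \ref{est}(i). Their suprema over any disc centered at $0$ are at least $-o(1)$, because $\Delta_I\not\equiv0$. By Subsection \ref{sh} and a diagonal argument, every sequence $R\to\infty$ has a subsequence along which $u_I^R\to u_I$ in $L_{1,\rm loc}$ for all admissible $I$. We call $\{u_I\}$ a \emph{limit family}. Its members are subharmonic and satisfy
$$
u_I\le W_I,\qquad u_I(0)=0,\qquad u_I(z)=u_I(\bar z)=u_I(-z).
$$

\begin{proposition}\label{axes}
Every limit family has the following properties.
\begin{enumerate}
\item[(i)] The function $v_I=u_I-K_+(I)|\im z|-K_-(I)|\re z|$ is subharmonic in $\mathbb C$.
\item[(ii)] $u_I=W_I$ at every point of the real and of the imaginary axis.
\end{enumerate}
\end{proposition}
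\emph{Proof.}
(i) Let $0<x_1<x_2$. By (\ref{sin}) and Lemma \ref{est}(ii), the function $\Delta_I(R^2z^2,\mu)$ has at least $K_+(I)(x_2-x_1)R/\pi-o(R)$ zeros in $[x_1,x_2]$. The same holds in $[ix_1,ix_2]$ with $K_-$ in place of $K_+$, and the function is even. So the Riesz measure of $u_I$ dominates $K_+(I)/\pi$ times the length on the real axis plus $K_-(I)/\pi$ times the length on the imaginary axis. This is exactly the Riesz measure of the continuous function that is subtracted.

(ii) Divide $I$ into admissible intervals $I^1,\dots,I^n$. By (\ref{poly}) and (\ref{add}), $u_I^R-\sum_ju_{I^j}^R\to0$ locally in measure on the axes. Convergence on line segments yields
\begin{equation}\label{sum}
u_I=\sum_ju_{I^j}\quad\mbox{a.e.\ on the axes.}
\end{equation}
The function $V=\sum_jv_{I^j}$ is subharmonic, $V(0)=0$, and $V\le\eta|z|$ with
$$
\eta=\Bigl(L_+(I)-\sum_jK_+(I^j)\Bigr)+\Bigl(L_-(I)-\sum_jK_-(I^j)\Bigr).
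$$
Choose a sequence of subdivisions with $\eta\to0$. The integral of $V$ over any disc centered at $0$ is nonnegative, so $V\to0$ in $L_{1,\rm loc}$, and hence in $L_1$ on segments. Now (\ref{sum}) gives $u_I=W_I$ a.e.\ on the axes. Since $u_I$ is upper semicontinuous and $u_I\le W_I$, equality holds at every point of the axes. \eop

\section{The spectrum for regular values of $\mu$}
\subsection{Distribution of all eigenvalues.}
\begin{theorem}\label{main}
Let $\mu\in\mathbb R\setminus\mathcal E$ and let $I$ be admissible. Then $u_I^R\to W_I$ in $L_{1,\rm loc}$ as $R\to\infty$. For $0<\vartheta<\pi$, the number of zeros of $\Delta_I(\cdot,\mu)$ with $|\lambda|\le\Lambda$ and $|\arg(\pm\lambda)|<\vartheta$ equals
$$
\frac{L_\pm(I)}{\pi}\sqrt\Lambda+o(\sqrt\Lambda).
$$
In particular, the eigenvalues of (\ref{eq}), (\ref{bc}) form a discrete set and satisfy (\ref{jor}).
\end{theorem}
\emph{Proof.}
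The Riesz measure of $W_I$ has the constant densities $L_\pm(I)/\pi$ on the two axes. So the counting formula follows from the first assertion by vague convergence. To prove that assertion, we take an arbitrary limit family and show that $D_I=W_I-u_I$ vanishes. The function $D_I$ is nonnegative and superharmonic in $Q$, and it is symmetric about both axes. Put $\delta_I=\delta(D_I)$. By Lemma \ref{flux} it suffices to show $\delta_I=0$.

{\bf Step 1.} We claim that
\begin{equation}\label{one}
\delta_I\le L_+(I)-K_+(I),\qquad\mbox{and}\qquad\delta_I=0\ \mbox{ if }\ L_-(I)=0 .
\end{equation}
Near $z=1$ we have
$$
v_I=(L_-(I)-K_-(I))\re z+(L_+(I)-K_+(I))|\im z|-D_I .
$$
By Proposition \ref{axes}, $v_I$ is subharmonic and $D_I(1)=0$. Hence the mean of $D_I$ over a small disc centered at $1$ is at most the mean of $(L_+(I)-K_+(I))|\im z|$. This gives the inequality. If $L_-(I)=0$, then $D_I$ is superharmonic in the whole upper half plane. It attains its minimum $0$ at $z=i$ and therefore vanishes.

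{\bf Step 2.} Let $s<s'<t'<t$ belong to $\mathcal T$ and put $O=[s',t']$. We claim that
\begin{equation}\label{two}
\delta_{st}\le\delta_{st'}+\delta_{s't}\qquad\mbox{if }\ L_-(O)>0\ \mbox{ or }\ \delta_{st'}+\delta_{s't}<2L_+(O).
\end{equation}
Passing to the limit in (\ref{pl}) we get
$$
u_{st'}+u_{s't}\le\max(u_{st}+u_{s't'},\,u_{ss'}+u_{t't})\le\max(u_{st}+W_O,\,W_{st}-W_O)
$$
a.e. Since $W_{st'}+W_{s't}=W_{st}+W_O$, this means
$$
D_{st'}+D_{s't}\ge\min(D_{st},\,2W_O)\quad\mbox{a.e.}
$$
A superharmonic function which is at least $c\im z$ a.e.\ in an open set is so everywhere in that set. Lemma \ref{flux} thus gives
$\delta_{st'}+\delta_{s't}\ge\min(\delta_{st},2\delta(W_O))$.
Here $\delta(W_O)=\infty$ if $L_-(O)>0$, and $\delta(W_O)=L_+(O)$ otherwise. This proves (\ref{two}).

{\bf Step 3.} If $P\subset I=[s,t]$ is an interval with $L_-(P)=0$, then
\begin{equation}\label{three}
\delta_I\le9L_+(I\setminus P).
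\end{equation}
Let $\ell>L_+(I\setminus P)$. If $L_+(P)\le5\ell$, then $\delta_I\le6\ell$ by (\ref{one}). Otherwise choose $s'<t'$ in $\mathcal T$, interior to $P$, with
$$
L_+[s,s']<\ell,\qquad L_+[t',t]<\ell,\qquad L_+[s',t']>5\ell .
$$
Then choose $s'',t''\in\mathcal T\cap(s',t')$ with $\ell<L_+[s',s'']<2\ell$ and $4\ell<L_+[t'',t']<5\ell$. By (\ref{one}), $\delta_{s't'}=0$ and
$$
\delta_{ss''}+\delta_{s't'}<\ell+L_+[s',s'']<2L_+[s',s''] .
$$
So (\ref{two}) gives $\delta_{st'}<3\ell$. Consequently
$$
\delta_{st'}+\delta_{t''t}<4\ell+L_+[t'',t']<2L_+[t'',t'],
$$
and (\ref{two}) gives $\delta_{st}<9\ell$. This proves (\ref{three}).

{\bf Step 4.} Take a partition as in Lemma \ref{part} and a chain for it. All overlaps have $L_-(O_j)>0$, so repeated use of (\ref{two}) gives $\delta_{ab}\le\sum_j\delta_{I_j}$. Let the overlaps shrink to the partition points. If the $j$-th cell is a well, then $\delta_{I_j}\to0$ by (\ref{three}), applied to the intersection of this well with $I_j$. For the other cells we use (\ref{one}). We obtain $\delta_{ab}\le\varepsilon_0$, and hence $\delta_{ab}=0$. The same argument applies with any admissible interval in place of $[a,b]$. \eop

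The set $\mathcal E$ was defined by means of one pair of boundary conditions. It serves for all others as well.

\begin{corollary}\label{allbc}
If $\mu\in\mathbb R\setminus\mathcal E$, then for every choice of the angles in (\ref{bc}) the eigenvalues form a discrete set and satisfy (\ref{jor}).
\end{corollary}
\emph{Proof.}
Replace $\alpha$ by $\tilde\alpha$ and mark the new objects with a tilde. Let $t\in\mathcal T$ be such that $\ell=L_+[a,t]+L_-[a,t]>0$. If $\tilde\Delta_{at}$ vanished for all $\lambda$, then $y_t=f(\lambda)\tilde y_a$ with a zero-free entire function $f$ of order at most $1/2$. Then $f$ and $\Delta_{at}$ would be constant, contrary to $u^R_{at}\to W_{at}$. Thus $\tilde\Delta_{at}\not\equiv0$, and we can form limits $\tilde u_{at}\le W_{at}$ with $\tilde u_{at}(0)=0$ as before.

Put $\tilde D=W_{ab}-\tilde u_{ab}$. For $t<b$ the Pl\"ucker relation
$$
\tilde\Delta_{at}\Delta_{ab}=\tilde\Delta_{ab}\Delta_{at}+\sin(\tilde\alpha-\alpha)\Delta_{tb}
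$$
and Theorem \ref{main} give $\tilde u_{at}\le\max(W_{at}-\tilde D,\,-W_{at})$ a.e. Suppose $\tilde D\not\equiv0$. Then $\tilde D>0$ off the axes by the minimum principle. We let $t$ vary so that $\ell\downarrow0$. In the unit disc $W_{at}\le\ell$, and the area of $\{\tilde D<2\ell\}$ tends to zero. Hence the integral of $\tilde u_{at}$ over this disc is at most $-\frac43\ell+o(\ell)$. This contradicts $\tilde u_{at}(0)=0$. So $\tilde u^R_{ab}\to W_{ab}$. The argument used only the limit relations for $\Delta_{ab}$ and $\Delta_{at}$. Its mirror image, with $\tilde\Delta_{ab}$ and $\Delta_{tb}$, allows us to change $\beta$ as well. \eop

\subsection{Distribution of real eigenvalues.}
Let $\lambda,\mu$ be real and $\Delta_{st}\ne0$. By (\ref{sin}) the integer
$$
n_{st}(\lambda)=\lfloor\Theta_{st}(x)/\pi\rfloor
$$
does not depend on $x\in[a,b]$, and $\sgn\Delta_{st}=(-1)^{n_{st}}$. Between two such points $\lambda,\lambda'$ there are at least $|n_{st}(\lambda')-n_{st}(\lambda)|$ distinct zeros of $\Delta_{st}$. In the situation of (\ref{pl}) we have
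\begin{equation}\label{int}
n_{st}=n_{st'}+n_{s't}-n_{s't'}\qquad\mbox{if }\ |\Delta_{ss'}\Delta_{t't}|<|\Delta_{st'}\Delta_{s't}| .
\end{equation}
Indeed, the angles $\Theta$ satisfy this identity exactly, so the two sides differ by less than $2$. By (\ref{pl}) the products $\Delta_{st}\Delta_{s't'}$ and $\Delta_{st'}\Delta_{s't}$ have the same sign, so the difference is even.

Upward and downward jumps of the terms in (\ref{int}) might cancel. The next proposition keeps them apart.

\begin{proposition}\label{sep}
For almost every $\mu\in\mathbb R$ the following holds. If $I,I'$ are admissible, $\varepsilon>0$ and $R$ is sufficiently large, then there are no points $0\le\lambda<\lambda'\le R^2$ with $\lambda'-\lambda\le e^{-\varepsilon R}$ at which $\Delta_I\Delta_{I'}\ne0$ and
\begin{equation}\label{opp}
n_I(\lambda')>n_I(\lambda),\qquad n_{I'}(\lambda')<n_{I'}(\lambda).
\end{equation}
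\end{proposition}
\emph{Proof.}
Fix $I,I'$ and put $F=\Delta_I\Delta_{I'}$. By (\ref{green}), $F(0,i)\ne0$. So it suffices to consider $\mu$ in a compact real interval $S$ that has a bounded complex neighborhood $\Omega$ on which $|F(0,\cdot)|\ge c$. Fix $\varepsilon>0$ and put $h=e^{-\varepsilon R}$, $\gamma=h^3$. We show that the set of $\mu\in S$ for which (\ref{opp}) occurs in $[0,R^2]$ with $\lambda'-\lambda\le\gamma$ has outer measure $O(R^5h)$. The proposition then follows from the Borel-Cantelli lemma, applied to integers $R$ and rational $\varepsilon$.

{\bf Step 1.} We first isolate finitely many zeros. By Jensen's formula and Lemma \ref{est}(i), for $\mu\in\Omega$ the function $F(\cdot,\mu)$ has at most $CR$ zeros in $G=\{|\lambda|<2R^2\}$. For $\lambda\in G$, the function $F(\lambda,\cdot)$ has at most $C(R+\log^+|1/F(\lambda,i)|)$ zeros in $\Omega$. The mean of this bound over $G$ is $O(R)$, since $\log|F(\cdot,i)|$ is subharmonic, at most $CR$ on $G$, and finite at $0$.

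Cover $S$ by $O(1/h)$ intervals $[\mu_j-h,\mu_j+h]$ with distinct $\mu_j\in h\mathbb Z$. Let $a_j$ be the area integral over $\lambda\in G$ of the number of zeros of $F(\lambda,\cdot)$ in $|\mu-\mu_j|<3h$. These discs have bounded overlap, so $\sum_ja_j\le CR^5$. We discard the $O(R^5)$ intervals with $a_j>1$.

For each remaining $j$ there is $\Lambda\in(R^2,3R^2/2]$ such that
\begin{equation}\label{free}
F(\lambda,\mu)\ne0\qquad\mbox{for }\ |\lambda|=\Lambda,\ \ |\mu-\mu_j|\le2h .
\end{equation}
To see this we use two facts about an analytic curve in $\mathbb C^2$, see \cite[Chapter 3]{Ch}. Its area is the sum of the areas of its two coordinate projections, counted with multiplicity (Wirtinger). Its area in a unit ball centered at one of its points is at least $\pi$ (Lelong). In the coordinates $(\lambda,(\mu-\mu_j)/h)$, the part of the curve $F=0$ with $\lambda\in G$, $|\mu-\mu_j|<3h$ has area at most $a_j+CR$. If (\ref{free}) failed for every $\Lambda=R^2+2k$, $1\le k\le R^2/4$, this region would contain $\lfloor R^2/4\rfloor$ disjoint unit balls centered on the curve. For large $R$ this is impossible.

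{\bf Step 2.} Let $\mu$ range over the half disc $|\mu-\mu_j|<2h$, $\im\mu>0$. By (\ref{green}), $F(\cdot,\mu)$ has no real zeros. Denote by $\lambda_k^+$ and $\lambda_l^-$ its zeros in the upper and the lower half of the disc $|\lambda|<\Lambda$. By (\ref{free}), each of the two groups is the zero set of a monic polynomial whose coefficients are holomorphic in $\mu$. Therefore
$$
H(\mu)=\sum_{k,l}\im\frac{-\gamma}{\lambda_k^+-\lambda_l^-+i\gamma}
$$
is harmonic, and all its terms are positive. At $\mu=\mu_j+ih$, formula (\ref{green}) and Lemma \ref{lower} give $|\im\lambda_k^\pm|\ge ch^2$. There are $O(R^2)$ terms, so
\begin{equation}\label{center}
H(\mu_j+ih)\le CR^2\gamma h^{-2}=CR^2h .
\end{equation}

Suppose that (\ref{opp}) occurs with $\lambda'-\lambda\le\gamma$ for some $\mu_*\in[\mu_j-h,\mu_j+h]$. Then $\Theta_I$ crosses a multiple of $\pi$ upwards at a point $\lambda_*\in(\lambda,\lambda')$. By (\ref{mono}), the zeros $(\zeta,\mu)$ of $\Delta_I$ near $(\lambda_*,\mu_*)$ form a graph
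$$
\mu-\mu_*=-c(\zeta-\lambda_*)^m(1+o(1)),\qquad c>0,\quad m\mbox{ odd}.
$$
For $\mu=\mu_*+i\tau$, $\tau\downarrow0$, some zero tends to $\lambda_*$ from the lower half plane. This is clear if $m=1$. If $m\ge3$, the $m$ zeros have almost equally spaced arguments about $\lambda_*$, so they occur in both half planes. In the same way, some zero of $\Delta_{I'}$ tends to a point of $(\lambda,\lambda')$ from the upper half plane. The term of $H$ formed by these two zeros shows that
$$
\liminf_{\tau\downarrow0}H(\mu_*+i\tau)\ge1/2 .
$$
By Fatou's theorem, $H$ dominates the Poisson integral of its boundary values. The harmonic measure at $\mu_j+ih$ has density at least $c/h$ on $[\mu_j-h,\mu_j+h]$. By (\ref{center}), the points $\mu_*$ thus lie in a set of measure $O(R^2h^2)$. Summing over $j$ and adding the discarded intervals, we get the bound $O(R^5h)$. \eop

\begin{theorem}\label{real}
Let $N^{\rm re}_+(\Lambda)$ be the number of distinct eigenvalues of (\ref{eq}), (\ref{bc}) in $(0,\Lambda]$. For almost every $\mu\in\mathbb R$,
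\begin{equation}\label{realbound}
\liminf_{\Lambda\to\infty}\frac{\pi N_+^{\rm re}(\Lambda)}{\sqrt\Lambda}\ge L_+[a,b]-\sum_P\bigl(L_+(P)-K_+(P)\bigr),
\end{equation}
where $P$ runs over the wells. In particular, suppose that $r$ does not change sign on any well. Then, for almost every $\mu$,
$$
N_+^{\rm re}(\Lambda)=\frac{\sqrt\Lambda}\pi\int_a^b\sqrt{(r/p)_+}\,dx+o(\sqrt\Lambda),
$$
and all but $o(\sqrt\Lambda)$ of the eigenvalues with $|\lambda|\le\Lambda$, $\re\lambda>0$ are real and simple. The statements for negative eigenvalues are obtained by replacing $r$ with $-r$.
\end{theorem}
\emph{Proof.}
If $r$ does not change sign on a well $P$, then $K_+(P)=L_+(P)$. In view of Theorem \ref{main}, only (\ref{realbound}) needs a proof.

Let $\mu$ be regular and as in Proposition \ref{sep}. Fix a partition from Lemma \ref{part}, then $\eta\in(0,1/100)$, and then a chain satisfying (\ref{overlap}). Put $\kappa_j=L_-(O_j)$ and $F=\prod_{j=1}^N\Delta_{I_j}$. Choose $\sigma$ such that (\ref{reg}) holds for all intervals whose endpoints are among those of the chain. Finally, let $\varepsilon>0$ be small in terms of these data, let $R$ be large, and put $h=e^{-\varepsilon R}$. We count the zeros of $\Delta_{ab}$ in $(R^2/4,R^2)$.

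{\bf Step 1.} We choose a grid. Let $Z_j$ be the family of zeros $\zeta$ of $\Delta_{O_j}$ with $\re\zeta>0$, $|\zeta|\le2R^2$. By Theorem \ref{main} and (\ref{overlap}), for large $T$,
\begin{equation}\label{few}
\Delta_{O_j}\ \mbox{has at most $\eta\kappa_jT$ zeros with }\re\zeta>0,\ |\zeta|\le T^2 .
\end{equation}
By (\ref{reg}), the set of $\lambda\in[0,R^2]$ at which $d_{st}<h^{2/\sigma}$ for some pair of endpoints of the chain has measure $O(R^4h^2)$. The set of $\lambda$ within distance $h^2$ of some $\re\zeta$, $\zeta\in\bigcup_jZ_j$, has measure $O(Rh^2)$. The sum of these measures is less than $h$. Hence some grid
$$
X=(\tau+h\mathbb Z)\cap[R^2/4,R^2]
$$
avoids both sets. On $X$ the right-hand side of (\ref{add}) is at most $C_\sigma\varepsilon R$, where $C_\sigma$ depends only on $\sigma$.

By (\ref{sin}) and (\ref{angle}) at the right endpoint of $I_j$, and by Lemma \ref{est}(i), we have $\log|\Delta_{I_j}|\ge-(L_-(I_j)+C_\sigma\varepsilon)R$ on $X$. For small $\varepsilon$ this gives $\log|F|\ge-(2L_-[a,b]+1)R$ on $X$. Since $\sum_jW_{I_j}\le2W_{ab}$, Jensen's formula yields
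\begin{equation}\label{jensen}
\sum_{F(\xi)=0}\log^+\frac{12R^2}{|\xi-x|}\le C_1R,\qquad x\in X,
\end{equation}
where $C_1$ depends only on $L_\pm[a,b]$.

{\bf Step 2.} We find grid points at which (\ref{int}) applies. For $x\in X$ put
$$
\Pi_j(x)=\sum_{\zeta\in Z_j}\log\frac{3R^2}{|x-\re\zeta|}\ge0 .
$$
The function $\Delta_{O_j}$ has order at most $1/2$, so it is a monomial times $\prod(1-\lambda/\zeta)$. Let $\lambda=x\in X$. The factors with $\re\zeta\le0$ have modulus at least $1$. Those among them with $|\zeta|\le R^2/4$ have modulus at least $\sqrt2$, and by Theorem \ref{main} there are at least $\kappa_jR/(2\pi)-o(R)$ of these. The factors with $\re\zeta>0$, $|\zeta|>2R^2$ satisfy $\log|1-x/\zeta|\ge-2R^2/|\zeta|$, and by (\ref{few}) the sum of these bounds is at least $-3\eta\kappa_jR$. Therefore
$$
\log|\Delta_{O_j}(x)|\ge\frac{\kappa_jR}{20}-3\eta\kappa_jR-\Pi_j(x)\ge\frac{\kappa_jR}{50}-\Pi_j(x).
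$$
Call $x\in X$ \emph{good} if $\Pi_j(x)\le\kappa_jR/100$ for all $j$, and \emph{bad} otherwise. At a good point, (\ref{add}) gives
$$
\Bigl|\frac{\Delta_{as_j}\Delta_{t_jt_{j+1}}}{\Delta_{at_j}\Delta_{s_jt_{j+1}}}\Bigr|\le\frac{e^{2C_\sigma\varepsilon R}}{|\Delta_{O_j}|^2}<1
$$
if $\varepsilon$ is small enough. Applying (\ref{int}) for $j=1,\dots,N-1$ we obtain
\begin{equation}\label{nsum}
n_{ab}=\sum_{j=1}^Nn_{I_j}-\sum_{j=1}^{N-1}n_{O_j}\quad\mbox{at all good points.}
\end{equation}

{\bf Step 3.} We show that few zeros of $F$ lie next to bad points. Let $\nu(x)$ be the number of real zeros $\xi$ of $F$ with $|\xi-x|<h$. Fix $\zeta\in Z_j$ and let $x_*\in X$ be nearest to $\re\zeta$. For $x\in X$ and such a zero $\xi$ we have
$$
\log\frac{3R^2}{|x-\re\zeta|}\le2\log\frac{12R^2}{|\xi-x_*|} .
$$
Indeed, if $x\ne x_*$, then $|\xi-x_*|\le2|x-x_*|\le4|x-\re\zeta|$. If $x=x_*$, then $|\xi-x_*|^2<h^2\le|x-\re\zeta|$. Each $\xi$ is counted for at most two points $x$. Using (\ref{jensen}) at $x_*$, and summing over $\zeta$ with the help of (\ref{few}), we get
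$$
\sum_{x\in X}\nu(x)\Pi_j(x)\le4C_1R\cdot\sqrt2\,\eta\kappa_jR .
$$
Consequently
\begin{equation}\label{bad}
\sum_{x\ \rm bad}\nu(x)\le600\,NC_1\eta R .
\end{equation}

{\bf Step 4.} Consider a cell $[x,x+h]$ of the grid with two good endpoints. By Proposition \ref{sep}, no two of the increments of $n_{I_1},\dots,n_{I_N}$ over this cell have opposite signs. By (\ref{nsum}), the number of distinct zeros of $\Delta_{ab}$ in the cell is at least
$$
\sum_j|n_{I_j}(x+h)-n_{I_j}(x)|-\sum_j|n_{O_j}(x+h)-n_{O_j}(x)| .
$$
By Lemma \ref{est}(ii), the first sum, added over all cells of the grid, is at least $\frac R{2\pi}\sum_jK_+(I_j)-o(R)$. The cells with a bad endpoint contribute to it at most the amount (\ref{bad}). By (\ref{few}), the second sum, added over all cells, is at most $\eta L_-[a,b]R$. Thus $\Delta_{ab}$ has at least
$$
\frac R{2\pi}\sum_jK_+(I_j)-\bigl(600NC_1+L_-[a,b]\bigr)\eta R-o(R)
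$$
distinct zeros in $(R^2/4,R^2)$. We add these bounds for $R,R/2,R/4,\dots$, and then let $\eta\to0$ and let the overlaps shrink to the partition points. It follows that the left-hand side of (\ref{realbound}) is at least $\sum_jK_+[x_{j-1},x_j]$. By Lemma \ref{part}, this is at least the right-hand side of (\ref{realbound}) minus $\varepsilon_0$, and $\varepsilon_0$ is arbitrary. \eop

\subsection{Completeness of root vectors.}
\begin{theorem}\label{complete}
Let $r\ne0$ a.e., $w=|r|$ and $\mu\in\mathbb R\setminus\mathcal E$. Then the $J$-self-adjoint operator $A_\mu=A-\mu J$ has non-empty resolvent set, its resolvent is compact, and its root vectors are complete in $\mathfrak H$.
\end{theorem}
\emph{Proof.}
Off the zeros of $\Delta_{ab}(\cdot,\mu)\not\equiv0$ the resolvent is a compact integral operator. Up to sign, its kernel with respect to $r(x')\,dx'$ is $y_a(\min(x,x'))\,y_b(\max(x,x'))/\Delta_{ab}$. Let $g$ be orthogonal to all root vectors. Then $\Phi(\lambda)=((A_\mu-\lambda)^{-1}f,g)$ is entire for every $f\in\mathfrak H$. By Lemma \ref{est}(i) it is a quotient of entire functions of order at most $1/2$, so its order is at most $1/2$.

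For real $\lambda$ we have $A_\mu-\lambda=J(JA-\lambda J-\mu)$. The operator $JA-\lambda J$ is self-adjoint, and its spectrum is the zero set of $\Delta_{ab}(\lambda,\cdot)$. Hence $\|(A_\mu-\lambda)^{-1}\|\le1/d_{ab}(\lambda,\mu)$. Almost every translate $\tau+\mathbb Z$ meets the exceptional set in (\ref{poly}) in finitely many points. On such a translate $\Phi(\lambda)=O(|\lambda|^k)$, with an integer $k$ independent of $f$. By P\'olya's theorem \cite[Section 10.2]{Bo}, an entire function of exponential type zero which is bounded on the integers is constant. We subtract the Taylor polynomial of degree $k-1$ from $\Phi$, divide by $\lambda^k$, and conclude that $\Phi$ is a polynomial of degree at most $k$.

By Lagrange interpolation, $(A_\mu^*-\lambda)^{-1}g=\sum_{j\le k}\lambda^jg_j$ for real $\lambda\in\rho(A_\mu)$, with $g_j$ in the domain of $A_\mu^*$. Applying $A_\mu^*-\lambda$ and comparing the highest powers of $\lambda$, we find that all $g_j$ vanish. So $g=0$. \eop

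\section{Examples}
In all examples $w=|r|=1$ and the boundary conditions are of Dirichlet type.

\subsection{A dense set of exceptional values.}
Let $\mu_1,\mu_2,\dots$ be any real numbers. Let $(a,b)$ be made up of consecutive intervals $V_k$ of length $2^{-k}/(1+|\mu_k|)$. On $V_k$ put $q=\mu_k$, and let $p=r$ be $-1$ on its left half and $1$ on its right half. For $\mu=\mu_k$ the transfer matrices of the two halves of $V_k$ are inverse to each other for every $\lambda$. This is the degenerate example of the Introduction. By Lemma \ref{est}(i),
$$
\log|\Delta_{ab}(z^2,\mu_k)|\le(b-a-|V_k|)\,|\im z|+o(|z|).
$$
Since $L_+[a,b]=b-a$, Jensen's formula shows that (\ref{jor}) fails for $\mu=\mu_k$. So the set where (\ref{jor}) fails can contain any prescribed countable set.

\subsection{A well on which the weight changes sign.}
Let $p=r=\sgn x$ and $q=0$ on $(-1,2)$. The whole interval is a well, with $L_+=3$ and $K_+=1$. With $k_\pm=\sqrt{\lambda\pm\mu}$ we have
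$$
\Delta_{ab}=\cos k_-\,\frac{\sin2k_+}{k_+}-\frac{\sin k_-}{k_-}\,\cos2k_+ .
$$
Thus $z\Delta_{ab}(z^2,\mu)=\sin z+O(1/|z|)$ in the strip $|\im z|\le1$. By Rouch\'e's theorem, $N_+^{\rm re}(\Lambda)\sim\sqrt\Lambda/\pi$ for every real $\mu$, and the large positive eigenvalues are simple. So (\ref{realbound}) is an equality here. By Theorem \ref{main}, asymptotically two thirds of the eigenvalues are non-real for every regular $\mu$.

\subsection{Coefficients which change sign in every interval.}
Split $[0,1/4]$ into four measurable sets, each of which meets every subinterval in positive measure, and assign to them the four values $(\pm1,\pm1)$ of $(p,r)$. Repeat this on the other three quarters of $[0,1]$, permuting the four values cyclically. Then $K_\pm[0,1]=0$, so the bound (\ref{signed}) gives no eigenvalues at all. On the other hand $L_\pm[0,1]=1/2$, and there are no wells for $r$ or for $-r$. Let $q$ be any real integrable function. By Theorems \ref{real} and \ref{complete}, for almost every $\mu$ the operator $A-\mu J$ has two sequences of real eigenvalues
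$$
\lambda_n^\pm\sim\pm4\pi^2n^2,
$$
it has only $o(\sqrt\Lambda)$ non-real eigenvalues in $|\lambda|\le\Lambda$, and its root vectors are complete.

\end{document}
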